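# DEFORMATIONS, SYMMETRIES AND FREE PARAMETERS OF THE STRING AT ALL MASS LEVELS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We answer, to first order, three questions raised by Evans and Giannakis: i) which deformations of the stress tensor preserve $Vir\times Vir$? ii) which of them are inner automorphisms? iii) which belong to no space-time field? Their calculation covered the massless bosonic string in flat space. Ours covers every mass level on $\mathbb R^{1,D-1}\times K$, with $D\ge3$ and $K$ any compact unitary conformal field theory. Every local deformation that preserves world-sheet translations is the sum of a canonical deformation, an inner one, and an explicit term labelled by an unbroken symmetry. The free parameters therefore form a copy of the symmetry algebra. At every massive level we also find unphysical deformations that no local inner automorphism removes, contrary to the conjecture that the extra fields are pure gauge. The classification extends to the Neveu–Schwarz sectors of heterotic and type II strings.

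## 1. Introduction.

Classical string vacua are conformal field theories. Small changes of the stress tensor that preserve its Virasoro algebras should therefore obey the linearised string field equations, and changes made by similarity transformations should be gauge transformations [3]. Evans and Giannakis [1,2] tested this for deformations of naive dimension two about flat twenty-six dimensional space. They recovered the covariant equations for the graviton, two-form and dilaton, but with an unexpected source. This was a constant two-form $\alpha$, which they proposed to read as a topological degree of freedom. They also conjectured that deformations of higher dimension contain the massive fields together with auxiliary fields that are pure gauge.

We solve their equations with no restriction on dimension. Theorem 1 gives the general solution, Theorem 2 decides which solutions are gauge transformations and counts the others, and Theorem 3 treats superstrings.

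To our knowledge the general solution has not been found before. Later work constructed further families of solutions [6,7]. In a related formalism, Pelts [5] relaxed the primary-field condition at all levels and argued that symmetries compensate for the relaxation. Gamayun, Gritskov and Losev [8] have recently studied current-current deformations through Virasoro cohomology, with arbitrary endomorphisms as coefficients where we use local fields.

On the BRST side, Astashkevich and Belopolsky [9] computed the semi-relative cohomology with polynomial dependence on position. Mikhailov [10] found finitely many unphysical states in the massless type IIB cohomology and observed that they appear to correspond to global symmetries through $b_0-\bar b_0$. That idea guides section 5. The deformation problem is nevertheless different from the BRST problem, and section 6 shows that their answers differ at every massive level.

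## 2. Conformal Field Theory.

Let $K$ be the state space of a unitary conformal field theory with discrete spectrum, finite multiplicities and a unique vacuum. We allow $K=\mathbb C$, and the central charge is arbitrary. Write $K_{h,\bar h}$ for the states of dimension $(h,\bar h)$. By unitarity, $L_{-1}$ kills the states with $h=0$ and $L_1$ kills those with $h=1$. In particular, $K_{1,0}$ and $K_{0,1}$ consist of conserved currents.

The local fields on $\mathbb R^{1,D-1}\times K$ are labelled by
$$V=F\otimes U,\qquad U=\mathbb C[\alpha^\mu_{-m},\bar\alpha^\mu_{-m}:m\ge1]\otimes K,$$
where $F$ is the space of smooth complex functions of $x^\mu$. The Virasoro generators act as usual, with $\alpha_0=\bar\alpha_0=p=-i\partial/\partial x$. Put $\partial X=-i\alpha_{-1}$ and $\bar\partial X=-i\bar\alpha_{-1}$. Then
$$L_0=N-\tfrac12\Box,\qquad L_{-1}f=\partial_\mu f\,\partial X^\mu,\qquad L_1(\xi_\mu\partial X^\mu)=-\partial\cdot\xi, \tag{1}$$
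where the level $N$ includes the dimension in $K$. The barred formulas are the same.

We use two facts about $F$: the Poincaré lemma, and the Malgrange–Ehrenpreis theorem that a nonzero constant-coefficient differential operator maps $F$ onto itself [13]. Both also hold for distributions, and for finite sums of polynomials times exponentials, so either space may replace $F$.

Set $T^+=T$, $T^-=-\bar T$, $L^+_m=L_m$ and $L^-_m=\bar L_m$. With fields labelled in the local coordinate $\sigma+i\tau$, the conformal Ward identity reads
$$i[T^A(\sigma),\phi(\sigma')]=\sum_{m\ge0}\frac1{m!}\,(L^A_{m-1}\phi)(\sigma')\,\partial_{\sigma'}^m\delta(\sigma-\sigma'),\qquad A=\pm. \tag{2}$$
Differentiation along the circle acts on $V$ as $\phi'=\partial_\sigma\phi$, with $\partial_\sigma=L_{-1}+\bar L_{-1}$. At first order we need no other commutators, so the singular commutators found in [4] do not arise.

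## 3. Deformations of Conformal Field Theories.

### *3.1 The Deformation Equations.*

Let $u_+=\delta T$ and $u_-=-\delta\bar T$ lie in $V$. Linearising $Vir\times Vir$ at fixed central charges gives the deformation equations of [1],
$$i[u_A(\sigma),T^B(\sigma')]+i[T^A(\sigma),u_B(\sigma')]=\delta_{AB}\big(u_A'(\sigma')+2u_A(\sigma')\partial_{\sigma'}\big)\delta(\sigma-\sigma').$$
Define $L^A(\lambda)=\sum_{m\ge0}\lambda^mL^A_{m-1}/m!$. Inserting (2) and integrating against $e^{\lambda(\sigma-\sigma')}$ turns these equations into
$$L^A(\lambda)u_B-L^B(\mu)u_A-\delta_{AB}(\lambda-\mu)u_A=0\quad\text{at }\mu=-\lambda-\partial_\sigma, \tag{3}$$
where powers of $\partial_\sigma$ stand on the left. We use three terms for solutions.

- A solution is *canonical* if $\delta T=\delta\bar T=\Phi$, a primary field of dimension $(1,1)$ [3].
- It is *inner* if $\delta T^A=i[\int\xi,T^A]$ for some $\xi\in V$, that is, $u_A=-L^A(-\partial_\sigma)\xi$. As in [4], generators are zero modes of local fields.
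- It *preserves translations* if $u_++u_-\in\partial_\sigma V+\mathbb C1$, so that $\int(T-\bar T)$ changes at most by a constant. This is required in [1].

### *3.2 Reduction to Cohomology.*

The $L_m$ and $\bar L_m$ with $m\ge-1$ span a Lie algebra with no central term. Its cochains are polynomials in anticommuting variables $c^m,\bar c^m$, $m\ge-1$, with coefficients in $V$. Let $C^q$ denote those of degree $q$. The differential is
$$Q=\sum_m c^mL_m-\tfrac12\sum_{m,m'}(m-m')\,c^mc^{m'}\frac{\partial}{\partial c^{m+m'}}+\text{barred terms},$$
and we call its cohomology $H^q$. Abbreviate $c=c^{-1}$ and $\bar c=\bar c^{-1}$, so that $Qc=cc^0$ and $Qc^0=2cc^1$. Put
$$\iota=\frac\partial{\partial c}+\frac\partial{\partial\bar c},\qquad\Delta=Q\iota+\iota Q.$$

Evaluating a $q$-cochain on $L^{A_1}(\lambda_1),\dots,L^{A_q}(\lambda_q)$ identifies it with a skew family of polynomials in the $\lambda_i$. We have
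$$[L^A(\lambda),L^B(\mu)]=\delta_{AB}(\lambda-\mu)L^A(\lambda+\mu).$$
It follows that $\Delta$ acts on these polynomials as $\partial_\sigma+\lambda_1+\dots+\lambda_q$. Inspection of the terms of highest degree shows that $\Delta$ is injective for $q\ge1$.

Substituting $\lambda=-\partial_\sigma$ identifies $C^1/\Delta C^1$ with the space of pairs $(u_+,u_-)$. Equation (3) then says that $Qu\in\Delta C^2$, and the inner solutions are those of the form $Q\xi$. This is the reduced complex of Bakalov, Kac and Voronov [11], and the following statement adapts their method.

> **Proposition 1.** *The map $(\zeta,\omega)\mapsto\zeta+\iota\omega$ identifies $H^1\oplus H^2$ with the solutions of (3) modulo inner ones. The solutions that preserve translations form the summand $H^2$.*

If $\zeta$ and $\omega$ are closed, then $Q(\zeta+\iota\omega)=\Delta\omega$, so we have a solution. Conversely, suppose $Qu=\Delta\omega$. Then $\Delta Q\omega=0$, so $\omega$ is closed, and so is $u-\iota\omega$.

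Exact cochains give inner solutions, because $\iota Q\beta=\Delta\beta-Q\iota\beta$. If $\zeta+\iota\omega=Q\xi+\Delta\beta$, applying $Q$ gives $\omega=Q\beta$, and then $\zeta=Q(\xi+\iota\beta)$. This proves the first assertion.

For the second, $u_++u_-$ equals $\iota u$ modulo $\partial_\sigma V$, and $\iota\iota\omega=0$. So the solution preserves translations exactly when $\iota\zeta=\partial_\sigma t+\text{constant}$ for some $t\in V$. In that case $\Delta\zeta=Q\iota\zeta=\Delta Qt$, so $\zeta=Qt$. Conversely, $\iota Qt=\partial_\sigma t$. ∎

### *3.3 Canonical Deformations.*

The cochain $-c\bar c\,\Phi$ is closed exactly when $\Phi$ is a $(1,1)$ primary, and it gives $\delta T=\delta\bar T=\Phi$. We now find a class of cocycles that can be brought to this form.

Give $c^m$ weight $m$. Let $n$ be $N$ plus the total weight of the unbarred ghosts, and define $\bar n$ similarly. Both are preserved by $Q$. With $b^\pm=\partial/\partial c^0\pm\partial/\partial\bar c^0$,
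$$\{Q,b^-\}=n-\bar n,\qquad\{Q,b^+\}=n+\bar n-\Box. \tag{4}$$
There is thus no cohomology for $n\ne\bar n$. From now on we work in one sector $n=\bar n$, where $b^-$ anticommutes with $Q$.

We say that a cochain is *in Siegel gauge* if $b^+$ and $2n-\Box$ kill it. We call it *relative* if $b^-$ kills it too.

> **Lemma 2.** *If $b^+Q\beta=0$, then $\beta-Qw$ is in Siegel gauge for some $w$.*

By the Malgrange–Ehrenpreis theorem we can solve $(2n-\Box)w=b^+\beta$ with $b^+w=0$. Equation (4) gives $b^+(\beta-Qw)=0$, and then $(2n-\Box)(\beta-Qw)=b^+Q\beta=0$. ∎

Relative cochains contain no $c^0$ or $\bar c^0$, and their coefficients lie in $E_n=\ker(2n-\Box)\subset F$. The same complex can be formed with any $\mathbb C[p]$-module $E$ on which $p^2=-2n$, and we denote it by $R(E)$. On it, $Q$ is the sum of two parts. One is the differential $Q_+$ built from the generators with $m\ge1$. The other increases the number of factors $c,\bar c$.

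> **Lemma 3.** *Let $n\neq0$. For every such $E$:*
>
> *(a) $Q_+$ has no cohomology in positive degree on $E\otimes U\otimes\Lambda(c^m,\bar c^m:m\ge1)$;*
>
> *(b) $R(E)$ has cohomology only in degree two.*

We use the light-cone grading familiar from the no-ghost theorem [12]. Choose complex null vectors $k,\ell$ with $k\cdot\ell=1$, and suppose first that $k\cdot p$ is invertible on $E$. Put $y_m=k\cdot\alpha_{-m}$ and $z_m=\ell\cdot\alpha_{-m}$. Grade cochains by the number of $y$'s minus the number of $z$'s, barred ones included.

For $m\ne0$, all of $L_m$ except $p\cdot\alpha_m$ has grade zero. The differential therefore has parts of grades $-1,0,1$, the first being
$$(k\cdot p)\Big(c\,z_1+\sum_{m\ge1}m\,c^m\frac{\partial}{\partial y_m}+\text{barred terms}\Big). \tag{5}$$
For $Q_+$ the terms $cz_1$ and $\bar c\bar z_1$ are absent.

The sum over $m$ is a rescaled de Rham differential on polynomials in the $y_m$, whose cohomology is the constants. The operator $cz_1$ on $\mathbb C[z_1]\otimes\Lambda(c)$ has cohomology spanned by $c$. So (a) and (b) hold for the operator (5).

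Now take a cocycle of the full differential, in a degree where (5) has no cohomology. Its component of lowest grade is closed under (5), hence exact under (5). Subtracting a coboundary therefore raises the lowest grade. The grade is bounded at fixed weights and degree, so after finitely many steps the cocycle is zero.

For general $E$, apply this to the localisation $E[(k\cdot p)^{-1}]$. Localisation commutes with cohomology, so each class in one of the forbidden degrees is killed by a power of $k\cdot p$. Let $k$ run through a basis of $\mathbb C^D$ consisting of null vectors. It follows that a power of $p^2$ kills the class. Since $p^2=-2n\neq0$, the class vanishes. ∎

For $n=0$ the complex is small enough to write down. A relative 1-cochain is $c\xi+\bar c\bar\xi$, where
$$\xi=\xi_\mu\partial X^\mu+\xi_iJ^i,$$
the $J^i$ are a basis of $K_{1,0}$, and the coefficients are harmonic. The field $\bar\xi$ has the barred form. By (1),
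$$Q(c\xi+\bar c\bar\xi)=c\bar c\,(L_{-1}\bar\xi-\bar L_{-1}\xi)+cc^1\,\partial\cdot\xi+\bar c\bar c^1\,\partial\cdot\bar\xi, \tag{6}$$
where $\partial\cdot\xi=\partial^\mu\xi_\mu$.

> **Proposition 4.** *Every relative 2-cocycle is cohomologous, within the relative complex, to a canonical one.*

Let $n\ne0$, and write
$$\omega=\omega_0+c\,\omega_1+\bar c\,\bar\omega_1+c\bar c\,\Phi,$$
displaying every factor of $c$ and $\bar c$. Then $Q_+\omega_0=0$, so Lemma 3(a) lets us remove $\omega_0$ by a coboundary. After this, $Q_+\omega_1=Q_+\bar\omega_1=0$, and we remove these in the same way. This argument works in every $R(E)$.

For $n=0$, a relative 2-cochain is $c\bar c\,\Phi+cc^1\varphi+\bar c\bar c^1\bar\varphi$, with $\varphi$ and $\bar\varphi$ harmonic functions. By (6), it suffices to show that a harmonic function $\varphi$ is the divergence of a harmonic vector. Choose any $\eta$ with $\partial\cdot\eta=\varphi$. Then $\Box\eta$ has no divergence, so $\Box\eta^\mu=\partial_\nu S^{\mu\nu}$ with $S$ antisymmetric. Write $S=\Box\tilde S$ with $\tilde S$ antisymmetric. The vector $\eta^\mu-\partial_\nu\tilde S^{\mu\nu}$ is harmonic and has divergence $\varphi$. ∎

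## 4. Symmetries.

The unbroken continuous symmetries of the background are the Poincaré transformations and those generated by the currents of $K$. They form the space
$$\mathfrak s=\mathfrak{iso}(1,D-1)\oplus K_{1,0}\oplus K_{0,1}.$$
Write an element as $s=(v,J,\bar J)$, where $v_\mu=a_\mu+\Omega_{\mu\nu}x^\nu$ is a Killing vector. Its Noether current has components
$$j=v\cdot\partial X+J,\qquad\bar j=-v\cdot\bar\partial X+\bar J.$$
By (6), the cochain $\zeta_s=cj+\bar c\bar j$ is closed.

> **Proposition 5.** *$H^0$ consists of the constants, and $s\mapsto\zeta_s$ is an isomorphism from $\mathfrak s$ to $H^1$.*

A closed 0-cochain is relative, so for $n\ne0$ it vanishes by Lemma 3(b). For $n=0$ it is a function killed by $L_{-1}$, hence a constant.

Put a closed 1-cochain $\zeta$ in Siegel gauge. Then $b^-\zeta$ is a closed 0-cochain. For $n\ne0$ it vanishes, so $\zeta$ is relative, and is exact by Lemma 3(b).

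For $n=0$ we obtain
$$\zeta=c\xi+\bar c\bar\xi+\kappa\theta,\qquad\theta=\tfrac12(c^0-\bar c^0),$$
with $\kappa$ constant. Since $Q\theta=cc^1-\bar c\bar c^1$, closure means that the coefficients of the currents of $K$ are constant, and that
$$\partial_\mu\bar\xi_\nu=\partial_\nu\xi_\mu,\qquad\partial\cdot\xi=-\kappa,\qquad\partial\cdot\bar\xi=\kappa.$$
The trace of the first equation gives $\kappa=0$.

Write $\xi_\mu=w_\mu+v_\mu$ and $\bar\xi_\mu=w_\mu-v_\mu$. The symmetric part of the first equation says that $v$ is Killing. The antisymmetric part says that $w=d\chi$, and $\Box\chi=\partial\cdot w=0$. Thus $\zeta=\zeta_s+Q\chi$.

Finally, a coboundary in this sector has $\xi_\mu=\bar\xi_\mu$ and contains no currents of $K$. So $\zeta_s$ is exact only if $s=0$. ∎

## 5. Beyond Canonical Deformations.

Each symmetry also determines a deformation. Define $\Phi_v=B_{\mu\nu}\partial X^\mu\bar\partial X^\nu$, where
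$$B_{\mu\nu}=-\frac{D\,x^2\,\Omega_{\mu\nu}+2x_\mu(\Omega x)_\nu-2x_\nu(\Omega x)_\mu}{D^2-4},\qquad(\Omega x)_\mu=\Omega_{\mu\rho}x^\rho. \tag{7}$$
This is where we need $D\ge3$. Differentiating gives
$$\partial^\mu B_{\mu\nu}=0,\qquad\Box B_{\mu\nu}=-2\Omega_{\mu\nu}. \tag{8}$$

> **Theorem 1.** *The solutions of the deformation equations that preserve translations are exactly*
> $$\delta T=\Phi+\Phi_v+j'+i\Big[\int\xi,T\Big],\qquad\delta\bar T=\Phi+\Phi_v+\bar j'+i\Big[\int\xi,\bar T\Big], \tag{9}$$
> *with $\Phi$ a $(1,1)$ primary, $\xi\in V$ and $s=(v,J,\bar J)\in\mathfrak s$. The solution determines $s$ uniquely. If translations need not be preserved, the general solution has one further term $(\delta T,\delta\bar T)=(j,-\bar j)$, labelled by a second, uniquely determined element of $\mathfrak s$.*

Consider the cochain
$$\omega_s=c^0c\,j-\bar c^0\bar c\,\bar j-c\bar c\,\Phi_v.$$
Put $W=\Omega_{\mu\nu}\partial X^\mu\bar\partial X^\nu$, so that $W=\bar L_{-1}j=L_{-1}\bar j$. By (6), the first two terms of $\omega_s$ have differential $(c^0+\bar c^0)c\bar c\,W$. By (8),
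$$Q(c\bar c\,\Phi_v)=-\tfrac12(c^0+\bar c^0)c\bar c\,\Box\Phi_v=(c^0+\bar c^0)c\bar c\,W.$$
Hence $\omega_s$ is closed, and $b^-\omega_s=\zeta_s$. The components of $\iota\omega_s$ are $\Phi_v-\lambda j$ and $-\Phi_v+\lambda\bar j$. Setting $\lambda=-\partial_\sigma$ gives the terms of (9) that depend on $s$.

Now let $\omega$ be any 2-cocycle. By Proposition 5, $b^-\omega$ is cohomologous to a unique $\zeta_s$, with $s=0$ unless $n=0$. This $s$ depends only on the class of $\omega$, and it vanishes for canonical cocycles. That proves uniqueness.

Subtract $\omega_s$ from $\omega$ and use Lemma 2. We reach a cocycle $\tilde\omega$ in Siegel gauge with $b^-\tilde\omega=Q\chi$ for some 0-cochain $\chi$. Then
$$(2n-\Box)\chi=b^+Q\chi=b^+b^-\tilde\omega=0.$$
Since $b^-\theta=1$ and $b^+\theta=0$, equation (4) shows that $\tilde\omega+Q(\theta\chi)$ is relative. By Proposition 4 it is cohomologous to a canonical cocycle.

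Proposition 1 now gives (9). Together with Proposition 5, it also gives the last assertion. ∎

In particular, every massive solution can be brought to canonical form by an inner automorphism, and the massive levels contribute no free parameters.

We can now identify $\alpha$. Comparing (8) with the field equation in section 5 of [1] shows that $\alpha$ is proportional to $\Omega$, so it is the Lorentz part of $\mathfrak s$. Translations supply $D$ more parameters,
$$\delta T=(a\cdot\partial X)',\qquad\delta\bar T=-(a\cdot\bar\partial X)'.$$
These are integration constants of the fields $C,\bar C$ of [1], and they do not appear in the field equation there. Flat twenty-six dimensional space therefore has exactly $351$ parameters. A Killing vector that enters the field equations in this way is familiar from generalised supergravity [14].

The topological interpretation of $\alpha$ can be tested by taking $K$ to be a torus $T^m$, where a constant two-form can have nonzero periods. At generic moduli, $\mathfrak s$ then gains $2m$ dimensions from the chiral currents. It gains nothing from $H^2(T^m)$.

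One can also see this directly. Let $f(x)\,O$, with $O\in K_{1,1}$, be a term of $\delta T$ in a solution of naive dimension two. Project (3), with $A=B=+$, onto the conformal family of $O$. The result is $(2\lambda+\partial_\sigma)(L_0-1)fO=0$, so $\Box f=0$. For $O=\partial Y^1\bar\partial Y^2$, with $Y$ the torus coordinates, this forbids a source $\alpha_{12}$. The required rotation current $Y^1\partial Y^2-Y^2\partial Y^1$ is not single-valued. So $\alpha$ cannot be turned on along the two-cycles of the torus, although those are the directions in which it would define a nontrivial $\theta$-term.

## 6. Symmetries Revisited.

It remains to decide which canonical deformations are inner. Let $Z_K=\mathrm{Tr}_K\,q^{L_0}\bar q^{\bar L_0}$, and put
$$f_D(q)=(1-q)\prod_{m\ge1}(1-q^m)^{1-D}.$$

> **Theorem 2.** *A canonical deformation $\Phi$ is inner if and only if*
> $$\Phi=\bar L_{-1}\xi-L_{-1}\bar\xi+\kappa\,\partial X\cdot\bar\partial X, \tag{10}$$
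> *where $\xi$ and $\bar\xi$ are primaries of dimensions $(1,0)$ and $(0,1)$, and $\kappa$ is constant. At a momentum $p$ with $p^2=-2n\ne0$, the number of independent plane-wave canonical deformations modulo inner ones is the coefficient of $(q\bar q)^{n+1}$ in $Z_K\,f_D(q)f_D(\bar q)$.*

By Proposition 1, $\Phi$ is inner exactly when $c\bar c\,\Phi$ is exact. The first two terms of (10) come from $Q(c\xi+\bar c\bar\xi)$. The last is a rescaling of the coordinates: by (6),
$$\beta_*=c\,x\cdot\partial X-\bar c\,x\cdot\bar\partial X-D\theta\quad\text{satisfies}\quad Q\beta_*=-2c\bar c\,\partial X\cdot\bar\partial X.$$

Conversely, suppose $c\bar c\,\Phi=Q\beta$. By Lemma 2 we may take $\beta$ in Siegel gauge. The 0-cochain $b^-\beta$ is closed, so it is zero for $n\ne0$ and constant for $n=0$. In the latter case we subtract a multiple of $\beta_*$ to make it zero. Now $\beta$ is relative.

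For $n\ne0$, the part of $\beta$ without $c$ or $\bar c$ is $Q_+$-closed, and Lemma 3(a) removes it. For $n=0$ there is no such part. Thus $\beta=c\xi+\bar c\bar\xi$. As $Q\beta$ is proportional to $c\bar c$, both $\xi$ and $\bar\xi$ are primary. This proves (10), and shows that $H^2(R(E_n))$ injects into $H^2$ for $n\neq0$.

For the count, let $E=\mathbb C\,e^{ip\cdot x}\subset E_n$. Lemma 3(b) gives $H^1(R(E_n/E))=0$. By the long exact sequence, $H^2(R(E))$ injects into $H^2(R(E_n))$. So a plane wave that is inner has a plane-wave generator, and by Proposition 4 the number we want is $\dim H^2(R(E))$.

By Lemma 3(b), this dimension is the Euler characteristic of the finite-dimensional complex $R(E)$. The ghosts and oscillators of each chirality contribute
$$(1-q^{-1})\prod_{m\ge1}(1-q^m)^{1-D}=-q^{-1}f_D(q),$$
and we take the coefficient of $(q\bar q)^n$ after multiplying by $Z_K$. ∎

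Now take $D=26$ and $K=\mathbb C$. By the no-ghost theorem [15], the physical states of each chirality are counted by $g(q)=\prod_{m\ge1}(1-q^m)^{-24}$. But
$$f_{26}(q)=g(q)\prod_{m\ge2}(1-q^m)^{-1},$$
whose coefficients exceed those of $g$ at every level $N\ge2$:

| Level $N$ | Deformations modulo inner ones | Physical states |
|---|---|---|
| 2 | $325^2$ | $324^2$ |
| 3 | $3225^2$ | $3200^2$ |
| 4 | $26000^2$ | $25650^2$ |

The function $f_D$ is the one known from the spectrum of the subcritical string [15]. Inner automorphisms do not detect the extra null states that appear at the critical dimension.

The first example is
$$\Phi=\big(L_{-2}+\tfrac32L_{-1}^2\big)\,\epsilon_{\mu\nu}\bar\partial X^\mu\bar\partial X^\nu e^{ip\cdot x},\qquad p^2=-2,$$
with $\epsilon\neq0$ symmetric, transverse and traceless. This is a null $(1,1)$ primary at $D=26$. Set $\alpha_{-2}$, $\bar\alpha_{-2}$, $p\cdot\alpha_{-1}$ and $p\cdot\bar\alpha_{-1}$ to zero. Every plane wave of the form (10) at this level then vanishes. But $\Phi$ does not, because $L_{-2}$ contains $\frac12\alpha_{-1}\cdot\alpha_{-1}$.

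Null states that are not total derivatives were noted by Lee [16]. Theorem 2 shows that no local generator of any dimension, primary or not, can remove them. The conjecture of [1] therefore needs correcting:

> *The general deformation contains every physical massive field in an arbitrary gauge. At every massive level it also contains null fields that are not pure gauge under inner automorphisms with local generators.*

## 7. Superconformal Deformations.

Let one or both chiralities have $N=1$ supersymmetry, with free fermions $\psi^\mu$ and with $K$ superconformal. Let $V$ consist of the fields that are Neveu–Schwarz in each supersymmetric chirality, and deform the supercurrents together with the stress tensor. Put $h=\frac12$ if the left-movers are supersymmetric and $h=1$ otherwise, and define $\bar h$ likewise. Canonical deformations are now those built from superprimaries of dimension $(h,\bar h)$ [7].

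> **Theorem 3.** *For $D\ge3$, the first-order superconformal deformations that preserve translations, modulo canonical and inner ones, form a space isomorphic to*
> $$\mathfrak{iso}(1,D-1)\oplus K_{h,0}\oplus K_{0,\bar h}.$$

We describe the changes needed in one supersymmetric chirality. Adjoin the generators $G_r$, $r\ge-\frac12$, and commuting ghosts $\gamma^r$ of weight $r$. Write $\gamma=\gamma^{-1/2}$. With $G(\lambda)=\sum_m\lambda^mG_{m-1/2}/m!$, the deformation equations again read $Qu\in\Delta C^2$, and $\Delta$ acts as before. Proposition 1 and its proof are unchanged.

In Lemma 3, include the oscillators $k\cdot\psi_{-r}$ and $\ell\cdot\psi_{-r}$ in the grading. The bracket in (5) gains the de Rham terms $\gamma^r\partial/\partial(k\cdot\psi_{-r})$ for $r\ge\frac12$. It also gains the term $\gamma\,\ell\cdot\psi_{-1/2}$, whose cohomology is spanned by $\ell\cdot\psi_{-1/2}$ in degree zero. The grade is still bounded at fixed weights and degree, so both parts of the lemma hold.

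Next,
$$Qc=cc^0-\gamma^2,\qquad Q\gamma=-\tfrac12c^0\gamma+c\gamma^{1/2},\qquad Qc^0=2cc^1-2\gamma\gamma^{1/2}.$$
The ideal generated by $c$ and $\gamma^2$ is therefore a subcomplex. The only term of $Q$ that lowers the number of $c$'s is $-\gamma^2\partial/\partial c$, and this term has no cohomology on the ideal. By the grading argument of Lemma 3, neither has $Q$. We may thus set $c=\gamma^2=0$ without changing the cohomology, in the full complex and in $R(E)$.

In this quotient $\gamma$ takes the place of $c$. The operators $b^\pm$ are still defined, and the relative differential is $Q_+$ plus terms that increase the number of factors $\gamma$ or their barred counterparts. The arguments for $n\ne0$ in Lemma 2, Propositions 4 and 5, and Theorem 1 apply as they stand.

For $n=0$, normalise $\psi^\mu=G_{-1/2}x^\mu$. Then $G_{-1/2}f=\partial_\mu f\,\psi^\mu$ and $G_{1/2}(\xi\cdot\psi)=-\partial\cdot\xi$. Let $\Psi$ run over the states of $K$ with left dimension $\frac12$, playing the role that states $J$ of left dimension one had before. The substitution
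$$c\,\partial X^\mu\to\gamma\psi^\mu,\qquad cJ\to\gamma\Psi,\qquad cc^1\to-\gamma\gamma^{1/2}$$
identifies the bosonic complex with the quotient complex. The calculations of sections 3 to 5 therefore apply here too.

It follows that $b^-$ maps $H^2$ onto the stated space. In the type II case its kernel is represented by $\gamma\bar\gamma\,\Phi$, with $\Phi$ superprimary. This is the image of the cocycle
$$(\gamma+cG_{-1/2})(\bar\gamma+\bar c\,\bar G_{-1/2})\Phi.$$
Applying $\iota$ gives the canonical deformation, in which $\delta T=\delta\bar T\propto G_{-1/2}\bar G_{-1/2}\Phi$. In the heterotic case the second factor is replaced by $\bar c$. ∎

All the maps used respect fermion parity, so the result may be restricted to even, GSO-invariant deformations.

We have not treated Ramond fields, and we have not decided which of the parameters survive beyond first order. At first order, the conclusion is the same for the bosonic, heterotic and type II strings on these backgrounds:

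> *There is exactly one free parameter for each generator of an unbroken symmetry that preserves the world-sheet (super)conformal algebra, and none arises at a massive level.*
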